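\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Herm}{\mathrm{Herm}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\Skew}{\mathrm{Skew}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{Nearest Structured Matrices with Multiple Eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Wilkinson's problem asks for the distance from a matrix to the matrices with a multiple eigenvalue. By a theorem of Alam and Bora, this is the level at which two pseudospectral components first meet. We treat the problem for perturbations that preserve structure. Among the ten families of Lie and Jordan algebras defined by real or complex unitary scalar products, the structured version of the theorem holds in the 2-norm for six, including the complex Hamiltonian matrices. It fails by an unbounded factor for the other four, including the real Hamiltonian matrices. For complex Toeplitz and Hankel matrices, the structured 2-norm distance equals the unstructured one. For every linear structure, the distance is the level at which two components of a set of approximate eigenpairs first meet. For all ten families this leads to a global algorithm with polynomially many arithmetic operations, in both the 2-norm and the Frobenius norm.
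\end{abstract}

\section{Introduction}

Our subject is the smallest structure-preserving perturbation that makes two eigenvalues collide. To be precise, let
\[
  P(\lambda):=\sum_{j=0}^d\lambda^jA_j,\qquad A_j\in\C^{n\times n},\quad d\ge1,\quad \det A_d\ne0,
\]
and let $\Sp$ be a real-linear subspace of $\C^{n\times n}$ with a norm $\|\cdot\|$. Write $P+\Delta$ for the polynomial $P(\lambda)+\Delta$, and let $N$ be the number of distinct eigenvalues of $P$. We assume throughout that no $P+\Delta$ with $\Delta\in\Sp$ has more than $N$ distinct eigenvalues. This is automatic when the eigenvalues of $P$ are simple, and it also allows structures that force all eigenvalues to be double. The \emph{structured Wilkinson distance} is
\begin{equation}\label{eq:w}
  w_\Sp(P):=\inf\{\|\Delta\| \;:\; \Delta\in\Sp,\ P+\Delta\text{ has fewer than $N$ distinct eigenvalues}\}.
\end{equation}
These perturbations form a closed set, so the infimum is attained when it is finite. We compare it with the \emph{coalescence level}
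\[
  c_\Sp(P):=\inf\{\eps\ge0 \;:\; \Lambda_\eps\text{ has fewer than $N$ connected components}\}
\]
of the structured pseudospectrum
\[
  \Lambda_\eps:=\{z\in\C \;:\; \det(P(z)+\Delta)=0\text{ for some }\Delta\in\Sp\text{ with }\|\Delta\|\le\eps\}.
\]

For unstructured matrices, Demmel \cite{Dem} and Wilkinson \cite{Wil} observed that $c\le w$. Malyshev \cite{Mal} expressed $w$ through singular values, and Alam and Bora \cite{AB} proved that $w=c$ in the 2-norm. See \cite{ABBO,NP} for the history, \cite{LP} for the interpretation as a mountain pass problem, and \cite{Mos,AhA} for scalar and matrix polynomials.

Much less is known for structured perturbations. Structured pseudospectra can be computed in many cases \cite{Kar,Rump2}. Collisions on the imaginary axis for Hamiltonian matrices, and on the real axis for Hermitian pencils, are analyzed in \cite{ABKMM} and \cite{BS}. The methods of \cite{BGMN,NNP,LSS} for structured distances rely on local optimization and return upper bounds. Coalescence of structured pseudospectra is used to estimate these distances in \cite{NR}. To our knowledge, it has remained open for which structures the Alam--Bora theorem is true, and whether the structured distance can be computed globally in polynomial time.

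We answer both questions for the classical structures. Let $\Sp$ be one of the five \emph{symmetry classes} $\Herm$, $\Sym_\C$, $\Skew_\C$, $\Sym_\R$, $\Skew_\R$ of Hermitian, symmetric and skew-symmetric matrices. Let $H$ be unitary, and real if $\Sp$ is real. Require $H^*=\pm H$ when $\Sp=\Herm$, and $H^T=\pm H$ otherwise. The matrices $A$ with $HA\in\Sp$ form the Lie or the Jordan algebra of the scalar product defined by $H$ \cite{MMT}. The case of skew-Hermitian $HA$ is included by replacing $H$ with $iH$. For a unitarily invariant norm, Wilkinson's problem in this algebra is \eqref{eq:w} with $P(\lambda)=H(A-\lambda I)$. Table~\ref{tab} gives the answer to the first question.

\begin{table}[ht]
\centering
\begin{tabular}{l|ll|ll}
$\Sp$ & \multicolumn{2}{l|}{$H$ Hermitian or symmetric} & \multicolumn{2}{l}{$H$ skew}\\ \hline
$\Herm$    & pseudo-Hermitian           & yes & complex Hamiltonian   & yes\\
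$\Sym_\C$  & complex symmetric          & yes & $T$-Hamiltonian       & yes\\
$\Skew_\C$ & complex skew-symmetric     & no  & $T$-skew-Hamiltonian  & yes\\
$\Sym_\R$  & real pseudo-symmetric      & no  & real Hamiltonian      & no\\
$\Skew_\R$ & real pseudo-skew-symmetric & no  & real skew-Hamiltonian & yes
\end{tabular}
\caption{Does $w_\Sp=c_\Sp$ hold in the 2-norm throughout the family? Where it does not, $w_\Sp/c_\Sp$ is unbounded for $n=4$ and a fixed $H$.}\label{tab}
\end{table}

Our approach is to keep track of eigenvectors along with eigenvalues. Once $z$ and $x$ are fixed, the equation
\[
  (P(z)+\Delta)x=0
\]
is a linear constraint on $\Delta$. Variable projection methods such as \cite{NNP} use this linearity numerically. We use it to count connected components.

In Section~\ref{sec:char} we characterize $w_\Sp(P)$ for every structure and every norm. Section~\ref{sec:formula} eliminates the eigenvector where this is possible. This gives the positive entries of the table and the Toeplitz and Hankel cases (Theorem~\ref{thm:main} and Corollary~\ref{cor:sv}). Section~\ref{sec:ex} establishes the negative entries (Theorem~\ref{thm:fail}). Section~\ref{sec:alg} gives the algorithm for all ten families (Theorem~\ref{thm:alg}).

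\section{Eigenpair characterization of the distance}\label{sec:char}

Let $\mathcal B_\eps:=\{\Delta\in\Sp:\|\Delta\|\le\eps\}$, and let $[x]$ denote the class of $x\ne0$ in the complex projective space $\PP^{n-1}$. Consider
\[
  \mathcal I_\eps:=\{(\Delta,z,[x])\in\mathcal B_\eps\times\C\times\PP^{n-1} \;:\; (P(z)+\Delta)x=0\}.
\]
Denote its projection to the coordinates $(\Delta,z)$ by $\mathcal X_\eps$, and its projection to $(z,[x])$ by $\mathcal G_\eps$. Thus $\mathcal G_\eps$ consists of the approximate eigenpairs with structured backward error at most $\eps$, and its projection to $z$ is $\Lambda_\eps$. All four sets are compact because $A_d$ is invertible. We need a standard topological fact.

\begin{lemma}\label{lem:top}
Let $f$ be a continuous surjection between compact Hausdorff spaces, with connected fibres. Then the preimage of every closed connected set is connected. In particular, $f$ induces a bijection between connected components.
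\end{lemma}
\begin{proof}
Suppose the preimage is a disjoint union of two nonempty closed sets. Each of them is a union of fibres. Their images are therefore disjoint nonempty compact sets whose union is the given connected set, which is impossible.
\end{proof}

\begin{theorem}\label{thm:pairs}
For every $\eps\ge0$, each component of $\mathcal G_\eps$ contains an eigenpair of $P$, and the following conditions are equivalent.
\begin{enumerate}
\item[\bf(1)] $w_\Sp(P)\le\eps$.
\item[\bf(2)] $\mathcal G_\eps$ has fewer than $N$ components.
\item[\bf(3)] Some component of $\mathcal G_\eps$ contains eigenpairs of $P$ with different eigenvalues.
\end{enumerate}
\end{theorem}
\begin{proof}
The fibres of $\mathcal I_\eps\to\mathcal X_\eps$ are projective spaces, and those of $\mathcal I_\eps\to\mathcal G_\eps$ are convex. By Lemma~\ref{lem:top}, these maps identify the components of the three sets.

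The polynomial $\det(P(z)+t\Delta)$ has a fixed leading coefficient in $z$, so its roots can be parametrized continuously by $t\in[0,1]$. Hence every point of $\mathcal X_\eps$ is joined to a point $(0,\lambda)$, where $\lambda$ is an eigenvalue of $P$. This proves the first assertion. It also shows that there are at most $N$ components and that (2) is equivalent to (3).

Suppose that $w_\Sp(P)>\eps$. Then $P+\Delta$ has exactly $N$ distinct eigenvalues for each $\Delta\in\mathcal B_\eps$. Surround them by small disjoint discs. After a sufficiently small change of $\Delta$, each disc still contains an eigenvalue, and hence exactly one. Thus $\mathcal X_\eps\to\mathcal B_\eps$ is an $N$-sheeted covering. Its base is convex, so it is trivial and has $N$ components.

Conversely, suppose that $\mathcal X_\eps$ has $N$ components $\mathcal X^1,\dots,\mathcal X^N$. They are disjoint compact sets. The number of eigenvalues $z$ of $P+\Delta$ with $(\Delta,z)\in\mathcal X^i$, counted with multiplicity, is therefore locally constant on $\mathcal B_\eps$. It is positive at $\Delta=0$, so it is positive everywhere. Every $P+\Delta$ with $\Delta\in\mathcal B_\eps$ then has at least $N$ distinct eigenvalues, and $w_\Sp(P)>\eps$.
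\end{proof}

Since $\Lambda_\eps$ is a continuous image of $\mathcal G_\eps$, each component of $\Lambda_\eps$ contains an eigenvalue of $P$, and we recover the familiar bound
\begin{equation}\label{eq:lower}
  c_\Sp(P)\le w_\Sp(P).
\end{equation}

\section{Derivation of the Pseudospectral Formula}\label{sec:formula}

In this section and the next, $\|\cdot\|$ is the 2-norm. Fix $\eps\ge0$, and for $z\in\Lambda_\eps$ put
\[
  F_z:=\bigcup_{\Delta\in\mathcal B_\eps}\ker(P(z)+\Delta).
\]
The fibre of $\mathcal G_\eps\to\Lambda_\eps$ over $z$ is the image of $F_z\setminus\{0\}$ in $\PP^{n-1}$. If all these fibres are connected, then $\mathcal G_\eps$ and $\Lambda_\eps$ have equally many components, and Theorem~\ref{thm:pairs} gives equality in \eqref{eq:lower}. We first prove connectedness for several symmetry classes. For Hankel perturbations we use a subset of $\mathcal G_\eps$ instead.

\subsection{Connectedness of the Fibres}\label{sec:fibres}

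The sets $F_z$ are described by known structured mapping theorems \cite{DKW,MMT,AdA}. The appendix contains a proof of the form that we use.

\begin{lemma}\label{lem:map}
Let $x,r\in\C^n$. There is a $\Delta\in\mathcal B_\eps$ with $\Delta x=-r$ if and only if
\[
\begin{array}{ll}
\|r\|\le\eps\|x\| & \text{for }\Sp=\C^{n\times n}\text{ or }\Sym_\C,\\[2pt]
\|r\|\le\eps\|x\|,\quad \Im x^*r=0 & \text{for }\Sp=\Herm,\\[2pt]
\|r\|\le\eps\|x\|,\quad x^Tr=0 & \text{for }\Sp=\Skew_\C.
\end{array}
\]
For $\Sp=\Skew_\R$ the conditions are
\[
  |\eps^2x^Tx-r^Tr|\le\eps^2\|x\|^2-\|r\|^2,\qquad x^Tr=0,\qquad \Re x^*r=0.
\]
\end{lemma}

The next lemma is a variant of Hausdorff's argument for the convexity of the numerical range. It compares the number of quadratic side conditions with the real dimension of an eigenspace.

\begin{lemma}\label{lem:conn}
Let $q=(q_0,\dots,q_k)$ be a tuple of real quadratic forms on $\C^n\cong\R^{2n}$. Let $\mathcal K\subset\R^{k+1}$ be a closed convex cone containing $(1,0,\dots,0)$, and let $F=q^{-1}(\mathcal K)$. Suppose that each nonzero vector of $F$ lies in a complex subspace $V\subset F$ with $\dim_\R V>k$. Then the image of $F\setminus\{0\}$ in $\PP^{n-1}$ is path connected.
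\end{lemma}
\begin{proof}
Let $b=(b_0,\dots,b_k)$ be the symmetric real-bilinear map associated with $q$. Take nonzero $x,y\in F$, and a subspace $V\ni y$ as in the statement. Since $\dim_\R V>k$, there is a nonzero $v\in V$ with $b_1(x,v)=\dots=b_k(x,v)=0$. Changing the sign of $v$ if necessary, we have $b_0(x,v)\ge0$, so $b(x,v)\in\mathcal K$. For $t\in[0,1]$,
\[
  q((1-t)x+tv)=(1-t)^2q(x)+2t(1-t)\,b(x,v)+t^2q(v)\in\mathcal K .
\]
If this segment contains $0$, then $[x]=[v]$. Otherwise it joins $[x]$ to $[v]$ within the image of $F\setminus\{0\}$. Finally, $[v]$ is joined to $[y]$ in the projective space of $V$.
\end{proof}

We apply the lemma to $F=F_z$, with $r=P(z)x$, $q_0=\eps^2\|x\|^2-\|r\|^2$, and $V=\ker(P(z)+\Delta)$ for a suitable $\Delta\in\mathcal B_\eps$.

For $\Sp=\C^{n\times n}$ and $\Sp=\Sym_\C$, take $k=0$ and $\mathcal K=[0,\infty)$. For $\Sp=\Herm$, take $k=1$, $q_1=\Im x^*r$ and $\mathcal K=[0,\infty)\times\{0\}$. In these cases $\dim_\R V\ge2>k$.

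Now suppose that all coefficients of $P$ are skew-symmetric. Then $x^Tr=0$ holds identically, so $k=0$ works for $\Sp=\Skew_\C$. For $\Sp=\Skew_\R$, take $k=3$ and
\[
  q_1=\Re x^*r,\qquad q_2+iq_3=\eps^2x^Tx-r^Tr,\qquad
  \mathcal K=\{q_1=0,\ q_0\ge|q_2+iq_3|\}.
\]
Here $n$ is even, because $A_d$ is invertible and skew-symmetric. The singular skew-symmetric matrix $P(z)+\Delta$ has even rank, so $\dim_\C V\ge2$ and $\dim_\R V\ge4>k$.

In all these cases the fibres of $\mathcal G_\eps\to\Lambda_\eps$ are connected.

\subsection{Hankel Perturbations}\label{sec:hankel}

Let all coefficients of $P$ be complex symmetric, and let $\Sp$ be the space of complex Hankel matrices. We use a lemma of Rump \cite{Rump1}: for each $x\ne0$ there is a Hankel matrix $\Xi$ with $\Xi x=\bar x$ and $\|\Xi\|\le1$. To see this, let $p_x(\zeta)=\sum_{j=0}^{n-1}x_j\zeta^j$ and define
\[
  \Xi_{jk}:=\int_{|\zeta|=1}\frac{\overline{p_x(\zeta)}}{p_x(\zeta)}\,\zeta^{j+k}\,dm(\zeta),\qquad 0\le j,k<n,
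\]
where $m$ is normalized arc length. Then $(\Xi x)_j=\int\overline{p_x}\,\zeta^j\,dm=\bar x_j$, and $|u^T\Xi v|\le\int|p_up_v|\,dm\le\|u\|\|v\|$ for all $u,v$.

Write $\sigma(z):=\sigma_{\min}(P(z))$ and consider the compact set
\[
  \mathcal T_\eps:=\{(z,[x]) \;:\; \|x\|=1,\ P(z)x=\sigma(z)\bar x,\ \sigma(z)\le\eps\}.
\]
The perturbation $\Delta=-\sigma(z)\Xi$ shows that $\mathcal T_\eps\subset\mathcal G_\eps$. For fixed $z$, the solutions of $P(z)x=\sigma(z)\bar x$ form a real vector space, which is nonzero by the Takagi factorization. It follows that $\Lambda_\eps=\{z:\sigma(z)\le\eps\}$, as in \cite{Rump2}, and that $\mathcal T_\eps\to\Lambda_\eps$ is surjective. Its fibres are continuous images of real projective spaces, so they are connected.

If $\Lambda_\eps$ has fewer than $N$ components, one of them contains two distinct eigenvalues of $P$. Its preimage in $\mathcal T_\eps$ is connected by Lemma~\ref{lem:top}. This preimage contains exact eigenpairs for both eigenvalues, since $\sigma$ vanishes there. Theorem~\ref{thm:pairs} now gives $w_\Sp(P)\le\eps$.

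\subsection{Main Result}

Together with \eqref{eq:lower}, Sections~\ref{sec:fibres} and~\ref{sec:hankel} prove the following theorem. The unstructured case $\Sp=\C^{n\times n}$ is the known one \cite{AB,AhA}.

\begin{theorem}[\textbf{Structured Distance and Coalescence}]\label{thm:main}
In the 2-norm, $w_\Sp(P)=c_\Sp(P)$ in each of the following cases.
\begin{enumerate}
\item[\bf(i)] $\Sp$ is $\Herm$, $\Sym_\C$ or $\C^{n\times n}$.
\item[\bf(ii)] $\Sp$ is $\Skew_\C$ or $\Skew_\R$, and the coefficients of $P$ are skew-symmetric.
\item[\bf(iii)] $\Sp$ is the space of complex Hankel matrices, and the coefficients of $P$ are symmetric.
\end{enumerate}
\end{theorem}

Cases (i) and (ii) contain the six positive entries of Table~\ref{tab}. No assumption is made on the location of the collision or on the multiplicities of singular values.

\subsection{Formulas in terms of Singular Values}

Let $\eta_\Sp(z):=\inf\{\eps:z\in\Lambda_\eps\}$. The set $\Lambda_\eps=\{\eta_\Sp\le\eps\}$ is semialgebraic, so its components are path connected. Each of them contains an eigenvalue of $P$. Consequently
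\begin{equation}\label{eq:pass}
  c_\Sp(P)=\inf_\Gamma\ \sup_{z\in\Gamma}\ \eta_\Sp(z),
\end{equation}
where $\Gamma$ ranges over the paths in $\C$ that join two distinct eigenvalues of $P$.

For complex symmetric perturbations, and for the Hankel perturbations of Section~\ref{sec:hankel}, we have seen that $\eta_\Sp(z)=\sigma_{\min}(P(z))$. For Hermitian perturbations we use a form of the known expression for the Hermitian backward error \cite{Kar,ABKMM}. If $\|x\|=1$ and $t\in\R$, then
\[
  \|(P(z)-itI)x\|^2-t^2=\|P(z)x\|^2-2t\Im x^*P(z)x .
\]
The pairs $(\|P(z)x\|^2,\Im x^*P(z)x)$ with $\|x\|=1$ form a compact convex set, by the Toeplitz--Hausdorff theorem. Lemma~\ref{lem:map} and the minimax theorem therefore give
\begin{equation}\label{eq:eta}
  \eta_\Herm(z)^2=\min_{\substack{\|x\|=1\\ \Im x^*P(z)x=0}}\|P(z)x\|^2
  =\sup_{t\in\R}\ \bigl(\sigma_{\min}(P(z)-itI)^2-t^2\bigr),
\end{equation}
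with the value $+\infty$ if the constraint cannot be met.

\begin{corollary}[\textbf{Singular Value Characterizations}]\label{cor:sv}
Suppose that the eigenvalues of $P$ are simple, and let $\Gamma$ range over the paths in \eqref{eq:pass}.
\begin{enumerate}
\item[\bf(i)] For Hermitian perturbations, and in particular for complex Hamiltonian and pseudo-Hermitian matrices,
\[
  w_\Herm(P)^2=\inf_\Gamma\ \sup_{z\in\Gamma,\ t\in\R}\ \bigl(\sigma_{\min}(P(z)-itI)^2-t^2\bigr).
\]
\item[\bf(ii)] For complex symmetric perturbations, and in case {\rm(iii)} of Theorem~\ref{thm:main},
\[
  w_\Sp(P)=\inf_\Gamma\ \max_{z\in\Gamma}\ \sigma_{\min}(P(z))=w_{\C^{n\times n}}(P).
\]
\end{enumerate}
\end{corollary}

For a Hankel matrix $A$, part (ii) applies to $P(\lambda)=A-\lambda I$. For a Toeplitz matrix $A$ it applies to $P(\lambda)=\Phi(A-\lambda I)$, where $\Phi$ reverses the order of the rows. Thus, if $A$ is Toeplitz or Hankel with simple eigenvalues and $n\ge2$, one of the matrices with a multiple eigenvalue nearest to $A$ in the 2-norm is again complex Toeplitz or Hankel, respectively.

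\section{Examples}\label{sec:ex}

\subsection{A Pseudo-Hermitian Matrix}

Let $A=\operatorname{diag}(i,-i,0)$, let $H$ be the permutation matrix that exchanges the first two coordinates, and let $P(\lambda)=H(A-\lambda I)$. Then $HA$ is Hermitian. As $A$ is normal, its unstructured Wilkinson distance is $1/2$.

For $y=\Im z\ne0$, the constraint in \eqref{eq:eta} reads $2\Re(\bar x_1x_2)+|x_3|^2=0$. For a unit vector this forces $|x_1|^2+|x_2|^2\ge1/2$. Since
\[
  \|P(z)x\|^2=|z|^2+|x_1|^2+|x_2|^2-2y\,(|x_1|^2-|x_2|^2),
\]
we obtain $\eta_\Herm(z)^2\ge1/2-2|y|$. Every path between distinct eigenvalues contains nonreal points arbitrarily close to the real axis. Hence $c_\Herm(P)^2\ge1/2$.

On the segment $z=iy$, $0\le y\le1$, the unit vector
\[
  x=\Bigl(\tfrac{1+y}2,\ -\tfrac{1-y}2,\ \sqrt{\tfrac{1-y^2}2}\Bigr)^T
\]
meets the constraint and gives $\|P(z)x\|^2=(1-y^2)/2$. Theorem~\ref{thm:main} therefore yields $w_\Herm(P)=1/\sqrt2$.

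\subsection{Coalescence without a Multiple Eigenvalue}

In the remaining four families, the regions swept out by two eigenvalues can overlap long before the eigenvalues can meet. One construction covers all four. Put
\[
  J=\begin{bmatrix}0&1\\-1&0\end{bmatrix},\quad
  \Phi=\begin{bmatrix}0&1\\1&0\end{bmatrix},\quad
  \Sigma=\begin{bmatrix}1&0\\0&-1\end{bmatrix},\quad
  A_\gamma=\begin{bmatrix}\gamma Y&\gamma^{-1}I\\ \rho^2\gamma I&\gamma Y\end{bmatrix},
\]
where $0<\gamma<1$ and the other data are chosen as follows.
\[
\begin{array}{c|l|c|c|c|l}
 & \Sp & H & \rho & Y & \text{form of }E_{21}\\ \hline
\text{(a)} & \Skew_\C\text{ or }\Skew_\R & J\otimes J & 1 & \Sigma & \text{scalar multiple of }I\\
\text{(b)} & \Sym_\R & J\otimes I & i & J & \text{real symmetric}\\
\text{(c)} & \Sym_\R & \Phi\otimes\Sigma & i & J & \Sigma\text{ times real symmetric}
\end{array}
\]
Call a $4\times4$ matrix $E$ \emph{admissible} if $HE\in\Sp$. The last column gives the form of the lower left $2\times2$ block of an admissible $E$. It is read off from the upper left block of $HE$, which is $JE_{21}$, $E_{21}$ and $\Sigma E_{21}$, respectively.

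If $X$ is a real $2\times2$ matrix with zero diagonal, then $JX$ and $\Phi X$ are diagonal, so $X\otimes I$ is admissible in each case. So is $I\otimes Y$, because $J\Sigma$ and $\Sigma J$ are symmetric. Thus $A_\gamma$ is admissible. Since $Y$ has eigenvalues $\pm\rho$, the matrix $A_\gamma$ has the four simple eigenvalues $\rho(\pm1\pm\gamma)$.

\begin{theorem}[\textbf{Unbounded Gap}]\label{thm:fail}
In each of the cases {\rm(a)--(c)}, the pencil $P_\gamma(\lambda)=H(A_\gamma-\lambda I)$ satisfies
\[
  c_\Sp(P_\gamma)\le8\gamma^2,\qquad w_\Sp(P_\gamma)\le\gamma,\qquad
  \lim_{\gamma\to0}\frac{w_\Sp(P_\gamma)}{c_\Sp(P_\gamma)}=\infty .
\]
\end{theorem}
\begin{proof}
The admissible perturbation $-\gamma I\otimes Y$ creates double eigenvalues, so $w_\Sp(P_\gamma)\le\gamma$.

Next, add $\rho^2\gamma sI$ to the lower left block of $A_\gamma$, with $s\ge0$. This perturbation is admissible and has norm $\gamma s$. The eigenvalues become $\rho(\pm\sqrt{1+s}\pm\gamma)$. As $s$ increases from $0$ to $4\gamma+4\gamma^2$, the eigenvalue $\rho(\sqrt{1+s}-\gamma)$ moves from $\rho(1-\gamma)$ to $\rho(1+\gamma)$. By \eqref{eq:pass}, $c_\Sp(P_\gamma)\le8\gamma^2$.

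It remains to prove that $w_\Sp(P_\gamma)/\gamma^2\to\infty$. Otherwise there are a sequence $\gamma\to0$ and admissible matrices $E=E(\gamma)=O(\gamma^2)$ such that $A_\gamma+E$ has a multiple eigenvalue. Passing to a subsequence, assume that $E_{21}/\gamma^2\to L$. The matrix $L$ has the form listed in the table. With $D=\operatorname{diag}(\gamma I,I)$,
\[
  B_\gamma:=D(A_\gamma+E)D^{-1}
  =\begin{bmatrix}0&I\\ \rho^2I&0\end{bmatrix}
  +\gamma\begin{bmatrix}Y&0\\ L&Y\end{bmatrix}+o(\gamma).
\]
The first matrix on the right has the semisimple double eigenvalues $\pm\rho$, with dual right and left eigenbases
\[
  \begin{bmatrix}I\\ \pm\rho I\end{bmatrix}
  \qquad\text{and}\qquad
  \tfrac12\begin{bmatrix}I&\pm\rho^{-1}I\end{bmatrix}.
\]
In these bases the diagonal blocks of the second matrix are $M_\pm=Y\pm L/(2\rho)$. Taking a Schur complement, we find
\begin{equation}\label{eq:hur}
  \gamma^{-2}\det\bigl(B_\gamma-(\pm\rho+\gamma\mu)I\bigr)\longrightarrow4\rho^2\det(M_\pm-\mu I),
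\end{equation}
locally uniformly in $\mu\in\C$.

Each of $M_+$ and $M_-$ has two distinct eigenvalues. In case (a), it is $\Sigma$ plus a scalar matrix. In cases (b) and (c) it has the form
\[
  J+i\begin{bmatrix}\alpha&\beta\\ \beta&\delta\end{bmatrix}
  \qquad\text{and}\qquad
  J+i\begin{bmatrix}\alpha&\beta\\-\beta&\delta\end{bmatrix},
\]
respectively, with real $\alpha,\beta,\delta$. The discriminants of the characteristic polynomials are
\[
  -(\alpha-\delta)^2-4(1+\beta^2)
  \qquad\text{and}\qquad
  -(\alpha-\delta)^2-4(1+i\beta)^2 .
\]
The first is negative. The second could vanish only if $1+i\beta$ were purely imaginary.

By \eqref{eq:hur} and Hurwitz's theorem, for small $\gamma$ the matrix $B_\gamma$ has two distinct eigenvalues near $\rho$ and two near $-\rho$. This contradicts the choice of $E$.
\end{proof}

Since the dimension is fixed, the ratio is unbounded in every other norm as well.

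\section{Computation in Polynomial Time}\label{sec:alg}

Theorem~\ref{thm:pairs} remains exact when the pseudospectral formula fails. The set $\mathcal G_\eps$ lies in a space whose dimension grows with $n$. For a symmetry class, however, it can be described by a fixed number of quadratic forms in $x$. Its components can then be counted by the following result.

\begin{theorem}[Basu, Pasechnik and Roy \cite{BPR}]\label{thm:bpr}
Let $S$ be a set of points $(u,v)\in\R^\ell\times\R^k$ defined by a formula without negations, with atoms $f=0$, $f\ge0$ and $f\le0$. Suppose that $f$ ranges over $s$ polynomials of degree at most $D$ in $v$ alone, and $m$ polynomials of degree at most $2$ in $u$ and at most $D$ in $v$. Then the Betti numbers of $S$, in particular its number of components, can be computed with $(\ell smD)^{2^{O(m+k)}}$ arithmetic operations and comparisons.
\end{theorem}

Let $\Sp$ be one of the five symmetry classes, equipped with the 2-norm or the Frobenius norm. Let $\Sp_4$ be the same class in order four. For $z\in\C$ and $x\in\C^n$, put $r=P(z)x$ and
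\[
  Z=\begin{bmatrix}\Re x&\Im x&\Re r&\Im r\end{bmatrix},\qquad
  a=(1,i,0,0)^T,\qquad b=(0,0,1,i)^T,
\]
so that $x=Za$ and $r=Zb$. Let $S_\eps$ be the set of tuples $(x,z,G,M)$, with $G$ real symmetric of order four and $M\in\Sp_4$, that satisfy
\begin{equation}\label{eq:sys}
  G=Z^TZ,\qquad G_{11}+G_{22}=1,\qquad Ma+Gb=0,
\end{equation}
together with
\begin{equation}\label{eq:lmi}
  \begin{bmatrix}\eps G&M\\ M^*&\eps G\end{bmatrix}\succeq0
  \qquad\text{or}\qquad
  \eps^2\,G\otimes G-\operatorname{vec}(M)\operatorname{vec}(M)^*\succeq0,
\end{equation}
for the 2-norm or the Frobenius norm, respectively. By the standard factorization criterion for positive semidefinite matrices, \eqref{eq:lmi} holds exactly when
\begin{equation}\label{eq:fact}
  M=G^{1/2}M_0G^{1/2}\quad\text{for some $M_0$ with }\|M_0\|\le\eps
\end{equation}
in the corresponding norm.

We claim that the projection of $S_\eps$ to $(x,z)$ is
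\[
  \widetilde{\mathcal G}_\eps:=\{(x,z) \;:\; \|x\|=1,\ (z,[x])\in\mathcal G_\eps\}.
\]
Write $Z=UG^{1/2}$, where $U=Z(G^{1/2})^+$ is a real partial isometry and $+$ denotes the pseudoinverse. If $\|x\|=1$ and $\Delta\in\mathcal B_\eps$ satisfies $\Delta x=-r$, then $M=Z^T\Delta Z$ belongs to $\Sp_4$. It satisfies \eqref{eq:sys}, and it satisfies \eqref{eq:fact} with $M_0=U^T\Delta U$.

Conversely, let $(x,z,G,M)\in S_\eps$. Compressing $M_0$ to the range of $G$ does not increase its norm, so we may take $M_0=(G^{1/2})^+M(G^{1/2})^+\in\Sp_4$. Then $\Delta:=UM_0U^T$ belongs to $\mathcal B_\eps$, and
\[
  Z^T(\Delta x+r)=Ma+Gb=0 .
\]
The vector $\Delta x+r$ lies in the complex column space of the real matrix $Z$. It must therefore vanish, and the claim follows.

The set $S_\eps$ is closed and bounded. The fibres of $S_\eps\to\widetilde{\mathcal G}_\eps$ are convex by \eqref{eq:fact}, and those of $\widetilde{\mathcal G}_\eps\to\mathcal G_\eps$ are circles. By Lemma~\ref{lem:top}, $S_\eps$ and $\mathcal G_\eps$ have equally many components. In particular, $S_0$ has $N$ components.

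Finally, apply Theorem~\ref{thm:bpr} with $u=(\Re x,\Im x)$ and with $v$ the real coordinates of $(z,G,M)$. Then $\ell=2n$ and $k\le32$. Only the $m=10$ equations $G=Z^TZ$ involve $u$. They are quadratic in $u$ and have degree at most $2d$ in $v$. Once \eqref{eq:lmi} is expressed by nonnegativity of principal minors, the other conditions have bounded number and bounded degree. Comparing the component counts of $S_\eps$ and $S_0$, and using Theorem~\ref{thm:pairs}, we obtain the following.

\begin{theorem}[\textbf{Global Computation of the Distance}]\label{thm:alg}
Let $\Sp$ be any of the five symmetry classes, with the 2-norm or the Frobenius norm. Given $P$ and $\eps\ge0$, one can decide whether $w_\Sp(P)\le\eps$ with a number of arithmetic operations and comparisons polynomial in $n$ and $d$.
\end{theorem}

For a matrix $A$ in any family of Table~\ref{tab} with $N\ge2$, the perturbation $\Delta=-HA$ gives $w_\Sp\le\|A\|$. Bisection thus determines its structured Wilkinson distance to within $2^{-p}\|A\|$ using $p\,n^{O(1)}$ operations.

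\section{Concluding Remarks}

For every linear structure, the Wilkinson distance is the first level at which two components of the set of approximate eigenpairs merge. For the Lie and Jordan algebras we have determined in which families this event can always be read off from the 2-norm structured pseudospectrum, and we have shown that it can be detected in polynomial time in all of them.

Theorem~\ref{thm:alg} is a complexity statement. It counts arithmetic operations, and its exponent is far too large for numerical use. A practical global method for real Hamiltonian matrices remains to be found, and by Theorem~\ref{thm:fail} it cannot rest on the coalescence level alone. For sparsity patterns and for real or banded Toeplitz matrices, Theorem~\ref{thm:pairs} still applies, but we do not know an efficient way to count the components.

\appendix
\section{Proof of the structured mapping lemma}

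The unstructured case of Lemma~\ref{lem:map} is clear. For the others we use Parrott's theorem \cite{Par,DKW} in the following form, valid over $\R$ and $\C$. Let $\Pi_1,\Pi_2$ be orthogonal projectors, and let $S=S\Pi_1$ and $T=\Pi_2T$ have 2-norm at most $\eps$. If $\Pi_2S=T\Pi_1$, then there is a matrix $D$ with $\|D\|\le\eps$, $D\Pi_1=S$ and $\Pi_2D=T$.

Let $\star$ be the transpose or the conjugate transpose, let $s=\pm1$, and let $X,R$ be $n\times k$ matrices over $\R$ or $\C$. We show that there is a matrix $\Delta=s\Delta^\star$ over the same field, with $\|\Delta\|\le\eps$ and $\Delta X=R$, if and only if
\begin{equation}\label{eq:gram}
  X^\star R=sR^\star X\qquad\text{and}\qquad R^*R\preceq\eps^2X^*X .
\end{equation}
Necessity is immediate. For sufficiency, put $S=RX^+$ and $\Pi=XX^+$. The second condition gives $SX=R$ and $\|S\|\le\eps$, and the first gives $\Pi^\star S=sS^\star\Pi$. Parrott's theorem provides $D$ with $\|D\|\le\eps$, $D\Pi=S$ and $\Pi^\star D=sS^\star$. Then $\Delta=(D+sD^\star)/2$ satisfies $\Delta\Pi=S$ and has the required properties.

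The complex cases of Lemma~\ref{lem:map} follow with $X=x$ and $R=-r$. For $\Skew_\R$, take $X=[\Re x\ \ \Im x]$ and $R=-[\Re r\ \ \Im r]$. The matrix $X^TR$ is skew-symmetric exactly when $x^Tr=0$ and $\Re x^*r=0$. The real symmetric matrix $W=\eps^2X^TX-R^TR$ satisfies
\[
  W_{11}+W_{22}=\eps^2\|x\|^2-\|r\|^2,\qquad
  W_{11}-W_{22}+2iW_{12}=\eps^2x^Tx-r^Tr .
\]
It is positive semidefinite exactly when the first quantity is at least the modulus of the second. Thus \eqref{eq:gram} is the condition stated in the lemma. \qed

\end{document}
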